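\documentclass[a4paper,11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{enumerate}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{thmbig}{Theorem}
\renewcommand{\thethmbig}{\Alph{thmbig}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\def\Cx{\mathbb{C}}
\def\P{\mathcal{P}}
\def\B{\mathcal{B}}
\def\Cyl{\mathcal{C}}
\def\Be{\mathcal{S}}
\def\one{\mathbf{1}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{\textbf{\textsc{Natural families, multiply connected wandering domains, and structural stability outside the Eremenko--Lyubich class}}}
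\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Structural stability is dense among rational maps, and also in the quasiconformal equivalence class of any entire function with finitely many singular values. We determine whether it can occur at all when the set of singular values is unbounded. We prove that a transcendental entire function whose Julia set moves holomorphically under all small perturbations within its equivalence class either has a bounded set of singular values or has a multiply connected wandering domain. No growth or regularity assumption is needed. In particular, the equivalence classes of $z+\sin z$, of $z\sin z$, and of Fatou's function contain no stable map. We also show that the second alternative occurs, by constructing a stable function of order zero with an unbounded set of singular values.
\end{abstract}

\section{Introduction}\label{sec:intro}
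Let $f\colon\Cx\to\Cx$ be a transcendental entire function. Its \textit{Fatou set} $F(f)$ is the largest open set on which the iterates $f^n$ form a normal family, and its \textit{Julia set} is $J(f)=\Cx\setminus F(f)$. A component of $F(f)$ that is not eventually periodic is a \textit{wandering domain}; Baker \cite{Bak84} proved that every multiply connected component is of this kind. We write $S(f)$ for the set of \textit{singular values} of $f$, that is, the closure of its critical and finite asymptotic values. The functions for which $S(f)$ is bounded form the \textit{Eremenko--Lyubich class} $\B$.

Ma\~n\'e, Sad, and Sullivan \cite{MSS83} and Lyubich \cite{Lyu83} showed that, in any holomorphic family of rational maps, the Julia set moves holomorphically over an open and dense set of parameters. For an entire function, the corresponding parameter space is the \textit{equivalence class}
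\[ M_f=\{\psi\circ f\circ\varphi^{-1}\text{ entire}:\ \psi,\varphi\colon\Cx\to\Cx\text{ quasiconformal}\}. \]
Eremenko and Lyubich \cite{EL92} proved that stability is dense in $M_f$ when $S(f)$ is finite, and Astorg, Benini, and Fagella \cite{ABF} extended this to meromorphic maps of finite type. Ferreira and van Strien \cite{FvS} parametrised $M_f$ by a Banach manifold for general $f$, which gives the question of stability a precise meaning for every entire function. We call $f$ \textit{stable} if its Julia set moves holomorphically near $f$ in every natural family through $f$ (see Subsection \ref{ssec:families}).

This paper settles whether stability is possible outside the class $\B$. In Subsection \ref{ssec:unstable} we state that it is not, unless there are multiply connected wandering domains. In Subsection \ref{ssec:stable} we state that this exception cannot be removed.

\subsection{Instability outside the Eremenko--Lyubich class}\label{ssec:unstable}
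Earlier results point in both directions. Rempe \cite{Rem09} showed that the dynamics near infinity is structurally stable for every $f\in\B$. Rempe-Gillen and Sixsmith \cite{RS17} showed that natural notions of expansion force $f\in\B$, and discussed particular maps outside $\B$ that are unstable under the perturbation $\lambda f$. On the other hand, Fagella and Henriksen \cite{FH09} and Ferreira and van Strien \cite{FvS} found infinite-dimensional families of functions outside $\B$, with wandering domains, over which the Julia set does move holomorphically. We know of no earlier general result on the stability of a function outside $\B$ in its full equivalence class. Our main theorem is the following.

\begin{thmbig}[Stability bounds the singular set]\label{thm:A}
Let $f$ be a stable transcendental entire function. Then $f\in\B$, or $f$ has a multiply connected wandering domain.
\end{thmbig}

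A mild condition rules out the second alternative throughout $M_f$. Under this condition, stability characterises the class $\B$.

\begin{cor}\label{cor:char}
Let $f$ be a transcendental entire function. Suppose that there is $K>1$ such that, for all large $r$, the annulus $\{r<|z|<Kr\}$ contains a point with $|f(z)|\leq|z|^K$. Then $M_f$ contains a stable map if and only if $f\in\B$.
\end{cor}

The hypothesis holds for every function with a finite asymptotic value. It also holds for $z\sin z$, $z+\sin z$, and $z+1+e^{-z}$, whose critical values are unbounded. For these three functions the density theorem of Eremenko and Lyubich therefore fails completely: \emph{no} parameter is stable. The same is true of every transcendental $f$ with $f(z+2\pi i)=f(z)+2\pi in$ and $n\neq0$, since such an $f$ grows linearly on the imaginary axis and $S(f)$ is invariant under a translation. These include the functions with Herman-type wandering domains studied in \cite{FH09,FvS}. Thus the stable families found there cannot be enlarged to a neighbourhood in the whole parameter space.

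Functions in $\B$ have no Fatou component on which the iterates tend to infinity \cite[Theorem 1]{EL92}, so Theorem \ref{thm:A} has a second consequence.

\begin{cor}
A stable transcendental entire function without multiply connected wandering domains has no Baker domain and no escaping wandering domain.
\end{cor}

The idea that we take from \cite{FvS} is to let the Beltrami coefficient itself be the parameter. Infinitely many independent deformations, placed in disjoint regions, then lie in a single ball of parameters. In \cite{FvS} these regions lie in successive wandering domains; here they are successive scales near infinity. We use them to twist the plane by an unbounded total amount, carrying the large singular values along. If $f$ is stable, its Julia set has to follow. The first variation of this requirement says that $f$ nearly preserves logarithmic area. The second variation says that $f$ nearly preserves gradient fields. Together they force $zf'(z)/f(z)$ to be asymptotically real and at least $1$ along the orbits of large singular values. The perturbation $e^tf$ then moves these orbits faster than the Julia set can move.

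\subsection{A stable map with unbounded singular set}\label{ssec:stable}
A multiply connected wandering domain contains wide annuli, in which a singular value can turn without meeting the Julia set. This is enough to make stability possible.

\begin{thmbig}[Stability outside the class $\B$]\label{thm:B}
There is a stable transcendental entire function $f$ of order zero such that $S(f)$ is unbounded. Moreover, every map in $M_f$ has a multiply connected wandering domain.
\end{thmbig}

\begin{remark}
We do not decide when stability is dense in $M_f$ for $f\in\B$ with $S(f)$ infinite. Nor do we classify the stable maps with multiply connected wandering domains.
\end{remark}

The paper is organised as follows. Section \ref{sec:prelim} collects facts about natural families, holomorphic motions, and quasiconformal maps of the cylinder. Section \ref{sec:orbits} studies the motion of singular orbits for a stable map. Section \ref{sec:twist} proves Theorem \ref{thm:A} and Corollary \ref{cor:char}. Section \ref{sec:example} proves Theorem \ref{thm:B}, and uses only Subsections \ref{ssec:families} and \ref{ssec:classical}. Throughout, $C$ denotes a positive constant whose value may change from line to line.

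\section{Preliminaries}\label{sec:prelim}
\subsection{Natural families and stability}\label{ssec:families}
A \textit{natural family through $f$} is a family of entire functions $f_\lambda=\psi_\lambda\circ f\circ\varphi_\lambda^{-1}$ over a Banach analytic manifold with a basepoint. Here $\psi_\lambda$ and $\varphi_\lambda$ are quasiconformal maps of $\Cx$ that depend holomorphically on $\lambda$ and equal the identity at the basepoint. Note that $S(f_\lambda)=\psi_\lambda(S(f))$. The Julia set \textit{moves holomorphically} over a neighbourhood of the basepoint if there are bijections $h_\lambda\colon J(f)\to J(f_\lambda)$, holomorphic in $\lambda$ and equal to the identity at the basepoint, with $h_\lambda\circ f=f_\lambda\circ h_\lambda$.

We will use the $\lambda$-lemma \cite{MSS83}, \cite[Section 5.2]{Hub06}: a holomorphic motion of a set extends to a holomorphic motion of its closure in the sphere, and the extension is jointly continuous.

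Let $M(\Cx)$ be the unit ball of $L^\infty(\Cx)$. For $\mu\in M(\Cx)$, let $\Phi^\mu$ be the quasiconformal map with Beltrami coefficient $\mu$ that fixes $0$, $1$, and $\infty$. Put $f^*\mu=(\mu\circ f)\overline{f'}/f'$. For $\lambda=(\mu,c_1,\dots,c_4)$ in $\P:=M(\Cx)\times\Cx^4$, set
\begin{equation}\label{eq:family}
\psi_\lambda=e^{c_1}\Phi^\mu+c_2,\qquad \varphi_\lambda=e^{c_3}\Phi^{f^*\mu}+c_4,\qquad f_\lambda=\psi_\lambda\circ f\circ\varphi_\lambda^{-1}.
\end{equation}
By \cite[Section 3]{FvS}, this is a natural family with basepoint $0$ whose members are all the maps of $M_f$, and $f_\lambda(z)$ is holomorphic in $(\lambda,z)$. We need no finer structure on $M_f$ than this.

In any natural family through $f$, the Beltrami coefficient of $\psi_\lambda$ depends holomorphically on the parameter \cite[Lemma 4.8.15]{Hub06}. So the family factors locally through \eqref{eq:family}. Hence \emph{$f$ is stable if and only if the Julia set moves holomorphically over some ball about $0$ in $\P$}. Stability is clearly preserved by affine conjugation.

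The next criterion follows the argument of \cite{MSS83}.

\begin{lemma}\label{lem:criterion}
If $S(f_\lambda)\subset F(f_\lambda)$ for all $\lambda\in\P$ near $0$, then $f$ is stable.
\end{lemma}
\begin{proof}
Choose a repelling cycle of $f$ with infinite backward orbit. Take a ball about $0$ on which the hypothesis holds and the cycle persists as a repelling cycle of the same period. Suppose that $z(\lambda)\in J(f_\lambda)$ is holomorphic on this ball. Then $\psi_\lambda^{-1}(z(\lambda))$ avoids $S(f)$, so it lifts under $f$ through each preimage of $z(0)$. Applying $\varphi_\lambda$, we see that the preimages of $z(\lambda)$ under $f_\lambda$ are given by continuous functions with disjoint graphs. They are holomorphic by the implicit function theorem.

By induction, the backward orbit of the cycle moves holomorphically, and the motion respects the dynamics. Two of its branches cannot meet without coinciding, because the points of the cycle stay distinct and lifts are unique. This backward orbit is infinite, hence dense in $J(f_\lambda)$, and the $\lambda$-lemma finishes the proof.
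\end{proof}

\subsection{Velocities of holomorphic motions}
For a function $v$ defined on a subset of $\Cx$, we write
\[ \|v\|(u)=\frac{|v(u)|}{\max(1,|u|)},\qquad \ell(u)=\log\max(1,|u|). \]

\begin{lemma}\label{lem:velocity}
Let $h_t$, $|t|<\varepsilon$, be a holomorphic motion in $\Cx$ of a set $X\supset\{0,1\}$. Let $v=\partial_th_t|_{t=0}$, and suppose that $|v(0)|,|v(1)|\leq b$. Then, with $C=C(\varepsilon,b)$ and $u,u'\in X$:
\begin{enumerate}[(i)]
\item $|v(u)|\leq C$ if $|u|\leq1$;
\item $|v(u)/u-v(u')/u'|\leq C(1+|\ell(u)-\ell(u')|)$ if $|u|,|u'|\geq1$;
\item the left-hand side in (ii) tends to zero as $u\to\infty$ and $u'/u\to1$, at a rate depending only on $\varepsilon$ and $b$.
\end{enumerate}
Consequently, if $v$ is such a velocity or a difference of two of them, then
\begin{equation}\label{eq:lip}
\|v\|(u')\leq\|v\|(u)+C\bigl(1+|\ell(u)-\ell(u')|\bigr)\qquad(u,u'\in X).
\end{equation}
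\end{lemma}
\begin{proof}
For distinct non-zero $u,u'$, the function $q(t)=(h_t(u')-h_t(0))/(h_t(u)-h_t(0))$ omits $0$ and $1$. Let $\rho$ be the hyperbolic density of $\Cx\setminus\{0,1\}$. The Schwarz lemma gives
\[ \left|\frac{v(u')-v(0)}{u'}-\frac{v(u)-v(0)}{u}\right|=\left|\frac{q'(0)}{q(0)}\right|\leq\frac{C}{|u'/u|\,\rho(u'/u)}. \]
Now $1/(|q|\rho(q))\leq C(1+|\log|q||)$, and $\rho(q)\to\infty$ as $q\to1$. This gives (ii) and (iii), and taking $u'=1$ gives (i).
\end{proof}

\subsection{Quasiconformal maps of the cylinder}
We identify $\Cx^*$ with the cylinder $\Cyl=\Cx/2\pi i\mathbb{Z}$ by $z=e^s$, $s=x+iy$. The area measure $m$, the norm $\|\cdot\|_2$, and the derivatives $\partial$, $\bar\partial$, $\nabla$ always refer to the coordinate $s$. We put
\[ A_R=\{1<|z|<R\},\qquad H=\{|z|>1\}. \]
In the coordinate $s$, a Beltrami coefficient $\mu$ becomes $\hat\mu=\mu\bar z/z$. Therefore
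\begin{equation}\label{eq:pull}
\widehat{f^*\mu}=(\hat\mu\circ f)\,\theta,\qquad\text{where}\quad \theta=\frac{\bar a}{a},\quad a(z)=\frac{zf'(z)}{f(z)}.
\end{equation}
Let $\Be$ be the Beurling transform of the cylinder. This is the unitary Fourier multiplier on $L^2(\Cyl)$ with $\Be\bar\partial u=\partial u$ whenever $\nabla u\in L^2$. It satisfies $\bar\partial\Be V=\partial V$ in the sense of distributions.

\begin{lemma}\label{lem:expansion}
The following hold for $R\geq2$, with absolute implied constants.
\begin{enumerate}[(i)]
\item If $\|\mu\|_\infty\leq1$ and $|u|=R$, then
\[ \frac1u\,\frac{d}{dt}\Big|_{t=0}\Phi^{t\mu}(u)=\frac1\pi\int_{A_R}\hat\mu\,dm+O(1). \]
\item If $\|\mu\|_\infty\leq1/2$ and $\sigma=\one_{A_R}\hat\mu$, then
\[ \log\frac{|\Phi^\mu(R)|}{R}=\frac1\pi\re\int\bigl(\sigma+\sigma\Be\sigma+\sigma\Be(\sigma\Be\sigma)+\cdots\bigr)\,dm+O(1). \]
\end{enumerate}
\end{lemma}
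\begin{proof}
By the Ahlfors--Bers variational formula \cite[Chapter V]{Ahl06}, the left-hand side of (i) is $1/\pi$ times the Euclidean integral of $\mu$ against
\[ \frac1{z(z-1)}-\frac1{z(z-u)}. \]
This kernel differs from $\one_{A_R}/z^2$ by a function of bounded $L^1$-norm, which proves (i).

For (ii), quasisymmetry shows that $\log|\Phi^\mu(R)|$ is $2\pi$ times the modulus of $\Phi^\mu(A_R)$, up to $O(1)$. This modulus depends only on $\mu|_{A_R}$, so we may assume that $\mu$ vanishes off $A_R$. Write $\log\Phi^\mu(e^s)=s+u(s)$. Then $\nabla u\in L^2$, and $u$ has limits $u(\pm\infty)$ at the two ends of $\Cyl$. By Koebe's theorem,
\[ \log(|\Phi^\mu(R)|/R)=\re(u(+\infty)-u(-\infty))+O(1). \]
Finally, $u(+\infty)-u(-\infty)=\pi^{-1}\int\bar\partial u\,dm$, and the Beltrami equation reads $\bar\partial u=\sigma+\sigma\Be\bar\partial u$. Solving it by a Neumann series gives (ii).
\end{proof}

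\subsection{Three classical results}\label{ssec:classical}
The first is Ahlfors' five islands theorem, in its version for normal families \cite{Ber98}.

\begin{theorem}\label{thm:islands}
Let $D_1,\dots,D_5$ be discs with disjoint closures. The holomorphic functions on a domain $\Omega$ that map no subdomain of $\Omega$ conformally onto any $D_j$ form a normal family.
\end{theorem}

The second combines results of Baker \cite{Bak84} and Zheng \cite{Zhe06}; see also \cite{BRS13}.

\begin{theorem}\label{thm:mc}
Let $U$ be a multiply connected Fatou component of a transcendental entire function $f$. Then $U$ is wandering and $\operatorname{dist}(0,f^n(U))\to\infty$. For large $n$, the domain $f^n(U)$ contains an annulus $\{r_n<|z|<R_n\}$, where $R_n/r_n\to\infty$.
\end{theorem}

The third is the fundamental theorem on Young measures \cite{Bal89}.

\begin{theorem}\label{thm:young}
Let $F_k\colon\Cyl\to\Cyl$ be measurable maps. Then there are a subsequence and a measurable family $(\kappa_s)_{s\in\Cyl}$ of positive measures on $\Cyl$, each of mass at most one, with the following property. For every continuous, compactly supported $\chi$, the functions $\chi\circ F_k$ converge weak-$*$ in $L^\infty$ to $s\mapsto\int\chi\,d\kappa_s$.
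\end{theorem}

\section{Singular orbits of a stable map}\label{sec:orbits}
In this section and in the proof of Theorem \ref{thm:A}, we assume that \emph{$f$ is stable and has no multiply connected Fatou component}. After an affine conjugation, $0$ and $1$ belong to $J:=J(f)$. It follows that $J$ meets every circle centred at $0$. Fix a ball $\Lambda\subset\P$ about $0$ over which the motion $h_\lambda$ of $J$ is defined.

\subsection{Singular orbits move with the Julia set}
The next lemma is familiar for maps of finite type \cite{EL92,ABF}. The proof below applies to arbitrary asymptotic values.

\begin{lemma}\label{lem:passive}
Let $w$ be a critical or finite asymptotic value of $f$. Then either $\psi_\lambda(w)\notin J(f_\lambda)$ for all $\lambda\in\Lambda$, or $w\in J$ and $\psi_\lambda(w)=h_\lambda(w)$ for all $\lambda\in\Lambda$.
\end{lemma}
\begin{proof}
Otherwise, for some $z\in J$, the function $\psi_\lambda(w)-h_\lambda(z)$ vanishes at some $\lambda_1\in\Lambda$ but not identically. Choose a closed disc $D\subset\Lambda$, centred at $\lambda_1$ in a complex line, on which $\lambda_1$ is its only zero. We will use that $f_\lambda^{-1}(h_\lambda(z))=h_\lambda(f^{-1}(z))$.

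Suppose first that $w=f(c)$ with $f'(c)=0$. Write $\varphi_{\lambda_1}(c)=h_{\lambda_1}(z')$, where $f(z')=z$. For $\lambda\in D\setminus\{\lambda_1\}$ near $\lambda_1$, the point $h_\lambda(z)$ has at least two distinct preimages near $\varphi_{\lambda_1}(c)$. But $f^{-1}(z)$ is discrete, so by the $\lambda$-lemma the only such preimage is $h_\lambda(z')$. This is a contradiction.

Suppose now that $w$ is an asymptotic value. By Rouch\'e's theorem there is a disc $V$ about $w$ such that, for every $u\in V$, the function $\psi_\lambda(u)-h_\lambda(z)$ has a zero in $D$ and none on $\partial D$. Let $W$ be a component of $f^{-1}(V)$. It is covered by the sets
\[ W_{z'}=\{p\in W:\ \varphi_\lambda(p)=h_\lambda(z')\text{ for some }\lambda\in D\},\qquad z'\in f^{-1}(z). \]
Each $W_{z'}$ is bounded and closed in $W$, since $D$ is compact. It is also open, by Rouch\'e's theorem, because $\varphi_\lambda(p)-h_\lambda(z')$ has no zero on $\partial D$ when $p\in W$. Hence $W$ equals one of these sets. So every component of $f^{-1}(V)$ is bounded, which is again a contradiction.
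\end{proof}

By a \textit{postsingular point} we mean a point $p=f^n(w)$, together with the choice of $n\geq0$ and of a critical or finite asymptotic value $w$. We set $h_\lambda(p)=f_\lambda^n(\psi_\lambda(w))$. By Lemma \ref{lem:passive} and complete invariance, this extends $h_\lambda$ to a holomorphic motion of $J\cup\{p\}$ over $\Lambda$. We will only ever compare a postsingular point with points of $J$.

We differentiate in two kinds of directions in $\P$:
\begin{itemize}
\item the \textit{dilation} direction $\lambda=(0,t,0,0,0)$, for which $f_\lambda=e^tf$;
\item the \textit{Beltrami} directions $\lambda=(t\mu,0,0,0,0)$, where $\|\mu\|_\infty\leq1$.
\end{itemize}
Let $\xi$, $\eta$, and $\zeta$ be the derivatives at $t=0$ of $h_\lambda$, $\psi_\lambda$, and $\varphi_\lambda$. We add the subscript $\mathrm{d}$ for the dilation direction, so that $\eta_{\mathrm d}(z)=z$ and $\zeta_{\mathrm d}=0$, and the subscript $\mu$ for a Beltrami direction. Lemma \ref{lem:velocity} applies to all these velocities, with constants that depend neither on the direction nor on the postsingular point.

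Differentiate $f_\lambda\circ h_\lambda=h_\lambda\circ f$ and $f_\lambda\circ\varphi_\lambda=\psi_\lambda\circ f$, and subtract. At points of $J$ and at postsingular points we obtain
\begin{equation}\label{eq:coh}
(\xi-\eta)(f(z))=f'(z)\,(\xi-\zeta)(z).
\end{equation}
Define
\[ \nu(z)=\frac{|zf'(z)|}{\max(1,|f(z)|)}, \]
and note that $|\nabla(\ell\circ f)|\leq\nu$. For $|z|\geq1$, equation \eqref{eq:coh} gives
\begin{equation}\label{eq:norm}
\|\xi-\eta\|(f(z))=\nu(z)\,\|\xi-\zeta\|(z).
\end{equation}

\subsection{Expanding points at every scale}
We find points of $J$ where $\nu$ is large by Zalcman's rescaling method \cite{Zal75}.

\begin{lemma}\label{lem:expand}
Let $p_k\to\infty$ be any sequence in $\Cx$.
\begin{enumerate}[(i)]
\item Along a subsequence, there are $z_k\in J$ with $\bigl|\log|z_k/p_k|\bigr|\leq3$, $\nu(z_k)\to\infty$, and
\[ |\ell(f(z_k))-\ell(f(p_k))|=O(\nu(z_k)). \]
\item If $\nu(p_k)\to\infty$, then along a subsequence there are $z_k\in J$ with $z_k/p_k\to1$ and $\nu(z_k)\to\infty$.
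\end{enumerate}
\end{lemma}
\begin{proof}
We first note that $\max_{|z|=r}\nu\to\infty$ as $r\to\infty$. Write $M(r)$ for the maximum modulus of $f$, and suppose that $\nu\leq C$ on arbitrarily large circles $|z|=r$. On these circles $\log|f|\geq\log M(r)-\pi C>0$, and $f$ has at most $C$ zeros inside them by the argument principle. Jensen's formula then gives $\log M(r)=O(\log r)$ for these $r$. This is impossible, as $f$ is transcendental.

In case (i), consider the weight $\omega(z)=2-\bigl|\log|z/p_k|\bigr|$. In case (ii), consider $\omega(z)=\nu(p_k)^{-1/2}-\operatorname{dist}_\Cyl(z,p_k)$. Let $q_k$ maximise $\omega\nu$ on $\{\omega\geq0\}$, and put $N_k=\nu(q_k)$. In both cases $\omega(q_k)N_k\to\infty$, and so $N_k\to\infty$. Also $\nu\leq2N_k$ within cylindrical distance $\omega(q_k)/2$ of $q_k$. In case (i), we can join $p_k$ to $q_k$ by a circular arc followed by a radial segment, on which $\omega\geq\omega(q_k)$ and hence $\nu\leq N_k$. Therefore
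\[ |\ell(f(q_k))-\ell(f(p_k))|\leq6N_k\qquad\text{in case (i)}. \]

Put $b_k=\max(1,|f(q_k)|)$ and $g_k(t)=f(q_ke^{t/N_k})/b_k$. Then $|g_k'(0)|=1$, and $|g_k(t)|\leq e^{2|t|}$ on discs that exhaust $\Cx$. Along a subsequence, $g_k$ converges to a non-constant entire function $g$. We may also assume that the sets $(J/b_k)\cup\{\infty\}$ converge in the Hausdorff metric of the sphere. Their limit meets every circle centred at $0$, so it is uncountable. It therefore contains a value $g(t_0)$ with $g'(t_0)\neq0$. By Hurwitz's theorem there are $t_k\to t_0$ with $g_k(t_k)\in J/b_k$.

The points $z_k=q_ke^{t_k/N_k}$ lie in $J$. They satisfy $z_k/q_k\to1$, $\liminf\nu(z_k)/N_k>0$, and $\ell(f(z_k))=\ell(f(q_k))+O(1)$. Both statements follow.
\end{proof}

\begin{lemma}\label{lem:bounded}
There is $C_0$ such that $\|\xi_{\mathrm d}\|\leq C_0$ on $J$ and at all postsingular points.
\end{lemma}
\begin{proof}
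Arguing by contradiction with Lemma \ref{lem:expand}(i), we obtain $r_0>e^3$ and $C$ with the following property. For every $p$ with $|p|\geq r_0$ there is $z\in J$ such that
\[ \bigl|\log|z/p|\bigr|\leq3,\qquad\nu(z)\geq2,\qquad|\ell(f(z))-\ell(f(p))|\leq C\nu(z). \]
If $p\in J$, then \eqref{eq:lip} and \eqref{eq:norm} give
\[ \|\xi_{\mathrm d}\|(p)\leq\frac{\|\xi_{\mathrm d}\|(f(z))+1}{\nu(z)}+C\leq\frac12\|\xi_{\mathrm d}\|(f(p))+C. \]
Since $\|\xi_{\mathrm d}\|$ is bounded on $J\cap\{|z|<r_0\}$, it is therefore uniformly bounded on the points of $J$ whose orbit enters this disc. These points are dense in $J$, and $J$ meets every circle about $0$. So \eqref{eq:lip} extends the bound to $J$ and to every postsingular point.
\end{proof}

\subsection{Admissible sequences}
\begin{definition}\label{def:adm}
A sequence $(p_k)$ of postsingular points is \textit{admissible with speed $\beta\in[1,\infty)$} if
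\[ p_k\to\infty,\qquad\frac{\xi_{\mathrm d}(p_k)}{p_k}\to\beta,\qquad\sup_k\ \sup_{\|\mu\|_\infty\leq1}\|\xi_\mu-\eta_\mu\|(p_k)<\infty. \]
\end{definition}

At a critical or asymptotic value we have $\xi=\eta$. So any sequence of such values tending to infinity is admissible with speed $1$. By Lemma \ref{lem:bounded}, no speed exceeds $C_0$. We will prove Theorem \ref{thm:A} by showing that applying $f$ increases the speed by at least one.

\begin{lemma}\label{lem:first}
Let $(p_k)$ be admissible. After passing to a subsequence, there are $\delta\in(0,1)$ and $C$ such that, for all $k$:
\begin{enumerate}[(i)]
\item $\nu\leq C$ on $B_k:=\{p_ke^s:|s|<\delta\}$;
\item $\|\xi_\mu-\eta_\mu\|(f(p_k))\leq C$ whenever $\|\mu\|_\infty\leq1$;
\item for $R=|p_k|$ and every Borel function $\sigma$ with $|\sigma|\leq1$,
\begin{equation}\label{eq:T}
\left|\int_{A_R}(\sigma\circ f)\,\theta\,dm-\int_{A_R}\sigma\,dm\right|\leq C.
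\end{equation}
\end{enumerate}
\end{lemma}
\begin{proof}
If (i) fails, then Lemma \ref{lem:expand}(ii) gives, along a subsequence, points $z_k\in J$ with $z_k/p_k\to1$ and $\nu(z_k)\to\infty$. By \eqref{eq:norm} and Lemma \ref{lem:bounded}, $\xi_{\mathrm d}(z_k)/z_k\to0$. By Lemma \ref{lem:velocity}(iii), also $\xi_{\mathrm d}(p_k)/p_k\to0$. This contradicts $\beta\geq1$.

Now take $z_k$ from Lemma \ref{lem:expand}(i). Fix $\mu$, and let $d_k=\|\xi_\mu-\zeta_\mu\|(p_k)$. By (i) and \eqref{eq:norm},
\begin{equation}\label{eq:dk}
\|\xi_\mu-\eta_\mu\|(f(p_k))\leq Cd_k.
\end{equation}
By \eqref{eq:lip}, it follows that $\|\xi_\mu-\eta_\mu\|(f(z_k))\leq Cd_k+C\nu(z_k)$. Applying \eqref{eq:norm} at $z_k$, and \eqref{eq:lip} once more, we get
\[ d_k\leq\|\xi_\mu-\zeta_\mu\|(z_k)+C\leq\frac{Cd_k}{\nu(z_k)}+C. \]
The constants do not depend on $\mu$, and $\nu(z_k)\to\infty$. Hence $d_k\leq C$ for all large $k$, uniformly in $\mu$, and \eqref{eq:dk} gives (ii).

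By admissibility we also obtain $\|\eta_\mu-\zeta_\mu\|(p_k)\leq C$. Lemma \ref{lem:expansion}(i), applied to $\mu$ and to $f^*\mu$, turns this into \eqref{eq:T} with $\sigma=\hat\mu$; here we use \eqref{eq:pull}.
\end{proof}

\section{Twisting near infinity}\label{sec:twist}
We keep the assumptions of Section \ref{sec:orbits}, and suppose in addition that \emph{$S(f)$ is unbounded}. Fix critical or asymptotic values $w_k\to\infty$ that satisfy the conclusions of Lemma \ref{lem:first}, and put $R_k=|w_k|$.

\subsection{The first variation}
Estimate \eqref{eq:T} says that the quadratic differential $dz^2/z^2$ on $A_R$ is invariant under push-forward, up to bounded mass. As in Thurston's contraction argument \cite{DH93}, this leaves almost no room for cancellation.

\begin{lemma}\label{lem:area}
Suppose that \eqref{eq:T} holds, with a fixed constant, for every $R$ in an unbounded set $\mathcal R$. Then there is $C$ such that:
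\begin{enumerate}[(i)]
\item $\int_H|\theta-1|^2\,dm\leq C$;
\item $\bigl|\int_{A_R}\chi\circ f\,dm-\int_{A_R}\chi\,dm\bigr|\leq C$ for $R\in\mathcal R$ and every Borel function $\chi\colon\Cx\to[0,1]$;
\item $m(H\cap f^{-1}(E))\leq m(H\cap E)+C$ for every Borel set $E\subset\Cx$;
\item for $R\in\mathcal R$, the sets $\{z\in A_R:|f(z)|>R\}$ and $\{|z|>R:|f(z)|\leq R\}$ have area at most $C$.
\end{enumerate}
\end{lemma}
\begin{proof}
Taking $\sigma=1$ in \eqref{eq:T} gives $\int_{A_R}(1-\re\theta)\,dm\leq C$. Since $|\theta|=1$, we have $|\theta-1|^2=2(1-\re\theta)$, and (i) follows. Taking $\sigma=\chi$ and real parts then gives (ii). Letting $R\to\infty$ gives (iii).

For the first set in (iv), apply (ii) to the indicator of $\{|z|>R\}$. For the second, let $E=\{|z|\leq R\}$. By (ii), $m(A_R\cap f^{-1}(E))\geq m(A_R)-C$. By (iii), $m(H\cap f^{-1}(E))\leq m(A_R)+C$. Subtract the two.
\end{proof}

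\subsection{The second variation}
We now upgrade \eqref{eq:T} to an estimate on a whole ball of parameters.

\begin{lemma}\label{lem:nonlinear}
There are $\varepsilon>0$ and $C$ such that, for all large $k$ and all $\|\mu\|_\infty<\varepsilon$,
\[ \Bigl|\log|\Phi^\mu(R_k)|-\log|\Phi^{f^*\mu}(R_k)|\Bigr|\leq C. \]
\end{lemma}
\begin{proof}
By Lemma \ref{lem:area}(iv), there is $K$ such that, for large $k$, the annulus $\{R_k/K<|z|<R_k\}$ contains a point where $|f|\leq R_k$.

We claim that no subsequence of the functions $z\mapsto f(R_kz)$ is normal on $\Omega=\{1/(2K)<|z|<2\}$. A normal subsequence would tend to infinity locally uniformly, since $M(R_k)\to\infty$. Harnack's inequality for $\log|f|$ would then give $\log M(R_k)=O(\log R_k)$ along it, which is impossible.

Choose five discs $D_j$ with disjoint closures, centred at points $q_j\in J$. By Theorem \ref{thm:islands}, for all large $k$ there is a domain $I_k\subset R_k\Omega$ that $f$ maps conformally onto some $D_j$. Let $z_k\in I_k\cap J$ be the preimage of its centre.

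Take $\lambda=(\mu,0,0,0,0)$ with $\|\mu\|_\infty<\varepsilon$. Choose $\varepsilon<1/2$ so small that these parameters lie in the ball of half the radius of $\Lambda$, that $|h_\lambda(0)|\leq1$, and that $\psi_\lambda^{-1}(h_\lambda(q_j))\in D_j$ for all $j$. The point $\varphi_\lambda^{-1}(h_\lambda(z_k))$ depends continuously on $\lambda$, and $f$ maps it to $\psi_\lambda^{-1}(h_\lambda(q_j))$. It therefore stays in $I_k$. By quasisymmetry, $|h_\lambda(z_k)|$ is comparable to $|\varphi_\lambda(R_k)|$.

On the other hand, consider the quotient
\[ \frac{h_\lambda(z_k)-h_\lambda(0)}{\psi_\lambda(w_k)-h_\lambda(0)}. \]
By Lemma \ref{lem:passive}, it is identically $1$ or omits $0$ and $1$ on $\Lambda$. At $\lambda=0$ its modulus lies between $1/(2K)$ and $2$. By Schottky's theorem, $|h_\lambda(z_k)|$ is comparable to $|\psi_\lambda(w_k)|$ for large $k$, and hence to $|\psi_\lambda(R_k)|$. All the constants are independent of $k$ and $\mu$.
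\end{proof}

The quadratic terms in this estimate say that $f$ nearly carries gradient fields to gradient fields. To state this, define the real-linear operator
\[ TV=\Be V-\overline V\qquad\text{on }L^2(\Cyl). \]
If $V=(P+iQ)/2$ with $P,Q$ real, then
\begin{equation}\label{eq:curl}
\bar\partial(TV)=2i\im\partial V=\tfrac i2(\partial_xQ-\partial_yP).
\end{equation}
For a real function $u\in C_c^\infty(\Cyl)$, put $V_u=\one_H\cdot(\bar\partial u)\circ f$. It lies in $L^2$ by Lemma \ref{lem:area}(iii), and the corresponding field $(P,Q)$ is $(\nabla u)\circ f$ on $H$.

\begin{lemma}\label{lem:gradient}
Let $u\in C_c^\infty(\Cyl)$ be real, and let $u_k(s)=u(s-t_k)$, where $\re t_k\to+\infty$. Then $\|TV_{u_k}\|_2\to0$.
\end{lemma}
\begin{proof}
We first show that there is $C$ such that
\begin{equation}\label{eq:uniform}
\|TV_v\|_2\leq C\qquad\text{for all real }v\in C_c^\infty(H)\text{ with }|\nabla v|\leq1.
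\end{equation}
Take $R=R_k$ so large that $v$ is supported in $A_R$. Put $\sigma=\bar\partial v$ and $V=\one_{A_R}(\sigma\circ f)\theta$. Apply Lemmas \ref{lem:nonlinear} and \ref{lem:expansion}(ii) with $\hat\mu=t\sigma$. They show that the power series
\[ t\int(V-\sigma)\,dm+t^2\int(V\Be V-\sigma\Be\sigma)\,dm+\cdots \]
has real part bounded by $C$ for $|t|<\varepsilon$. By the Borel--Carath\'eodory inequality, its second coefficient is bounded. Since $v$ is real, $\Be\sigma=\partial v=\bar\sigma$, and so
\[ \re\int V\Be V\,dm\geq\|\sigma\|_2^2-C. \]
Lemma \ref{lem:area}(ii), with $\chi=|\sigma|^2$, gives $\|V\|_2^2\leq\|\sigma\|_2^2+C$. As $\Be$ is unitary,
\[ \|TV\|_2^2=2\|V\|_2^2-2\re\int V\Be V\,dm\leq C. \]
By Lemma \ref{lem:area}(i), removing the factor $\theta$ changes $V$ by a function of bounded $L^2$-norm. Letting $R=R_k\to\infty$, we obtain \eqref{eq:uniform}.

Now assume, as we may, that $|\nabla u|\leq1$. If the lemma fails, there is a subsequence along which $\|TV_{u_k}\|_2$ is bounded below and the $u_k$ have disjoint supports in $H$. Then \eqref{eq:uniform} applies to every finite sum $\sum\pm u_k$. Squaring and averaging over the signs gives $\sum_k\|TV_{u_k}\|_2^2\leq C^2$, a contradiction.
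\end{proof}

\subsection{The derivative along singular orbits}
The last part of the next proof uses Young measures in the manner of Tartar \cite{Tar79}.

\begin{lemma}\label{lem:slope}
Let $(p_k)$ be admissible. Then, along a subsequence, $f(p_k)\to\infty$ and $a(p_k)\to\alpha$ for some real $\alpha\geq1$.
\end{lemma}
\begin{proof}
Pass to a subsequence as in Lemma \ref{lem:first}, with the discs $B_k$ disjoint and contained in $H$. Lemma \ref{lem:area} applies with $\mathcal R=\{|p_k|\}$.

\smallskip\noindent\emph{Step 1: a real limit with $|\alpha|\geq1$.}
The function $\ell\circ f$ has bounded oscillation on $B_k$. If $f(p_k)$ were bounded along a subsequence, a subset of $H$ of infinite area would be mapped into a bounded set. This contradicts Lemma \ref{lem:area}(iii), so $f(p_k)\to\infty$.

Off the zeros of $f$, define $F_k\colon\Cyl\to\Cyl$ by
\[ F_k(s)=\log\bigl(f(p_ke^s)/f(p_k)\bigr). \]
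On $\{|s|<\delta\}$ take the holomorphic branch with $F_k(0)=0$. Its derivative $a(p_ke^s)$ is uniformly bounded for large $k$, so we may assume that these branches converge to a holomorphic function $F$. Apply Lemma \ref{lem:area}(iii) to the union of $N$ of the sets $f(B_k)$, and let $N\to\infty$. We get
\[ \int_{|s|<\delta}|F'|^2\,dm\geq\pi\delta^2. \]
In particular, $F$ is not constant. By Lemma \ref{lem:area}(i), $\int_{B_k}|\theta-1|^2\,dm\to0$, so $F'$ is real-valued. Hence $F(s)=\alpha s$ with $\alpha$ real and $|\alpha|\geq1$, and $a(p_k)\to\alpha$.

\smallskip\noindent\emph{Step 2: propagation along a strip.}
Let $(\kappa_s)$ be a Young measure generated by a subsequence of $(F_k)$, as in Theorem \ref{thm:young}. Write $X+iY$ for the coordinate on the target cylinder. For almost every $|s|<\delta$, the measure $\kappa_s$ is the unit mass at $\alpha s$.

Apply Lemma \ref{lem:gradient} with $t_k=\log f(p_k)$, and translate the source by $\log p_k$. By \eqref{eq:curl}, the curl of $(\nabla u)\circ F_k$ tends to zero in the sense of distributions. Thus, for every $u\in C_c^\infty(\Cyl)$, real or complex, the field
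\[ s\longmapsto\int\nabla u\,d\kappa_s \]
is curl-free on $\Cyl$.

Fix $t\in\mathbb R$ and a smooth cut-off function $\rho$ that equals $1$ near $0$. Take $u=\rho(X/L)e^{i(Y+tX)}$, and let $L\to\infty$. By bounded convergence, the field $(tG_t,G_t)$ is curl-free, where
\[ G_t(s)=\int e^{i(Y+tX)}\,d\kappa_s. \]
In other words, $\partial_xG_t=t\,\partial_yG_t$. So, on the universal cover of $\Cyl$, the function $G_t$ agrees almost everywhere with a function of $y+tx$. Its values on $\{|s|<\delta\}$ are known, and hence
\[ G_t(x+iy)=e^{i\alpha(y+tx)}\qquad\text{for almost every }(x,y)\text{ with }|y+tx|<\delta. \]

For almost every $s=x+iy$ with $|y|<\delta$, this identity holds for all rational $t$ near $0$. The right-hand side has modulus one. So $\kappa_s$ is a probability measure, and for these $t$ we have $e^{i(Y+tX)}=e^{i\alpha(y+tx)}$ at $\kappa_s$-almost every point. Dividing by the case $t=0$ gives $e^{it(X-\alpha x)}=1$ for all small rational $t$, whence $X=\alpha x$. We conclude that
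\begin{equation}\label{eq:lane}
\re F_k(x+iy)\to\alpha x\quad\text{in measure on bounded subsets of }\{|y|<\delta\}.
\end{equation}

\smallskip\noindent\emph{Step 3: the sign of $\alpha$.}
Suppose that $\alpha\leq-1$. Put $R=|p_k|$, and let $L$ be large.

Assume first that $|f(p_k)|\geq R$ for infinitely many $k$. For large such $k$, the rectangle $\{-L<x<-1,\ |y|<\delta\}$ corresponds to points of $A_R$. By \eqref{eq:lane}, $|f|>R$ on all of it except a subset of area $o(1)$.

Otherwise $|f(p_k)|<R$ for all large $k$. The rectangle $\{1<x<L,\ |y|<\delta\}$ corresponds to points with $|z|>R$, and $|f|<R$ on all of it except a subset of area $o(1)$.

Both rectangles have area $2\delta(L-1)$. For large $L$, either case contradicts Lemma \ref{lem:area}(iv). Thus $\alpha\geq1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Suppose that $f$ is stable, has no multiply connected wandering domain, and does not belong to $\B$. By Theorem \ref{thm:mc}, all the standing assumptions above hold.

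Let $(p_k)$ be admissible with speed $\beta$. In the dilation direction, \eqref{eq:coh} reads
\[ \frac{\xi_{\mathrm d}(f(p_k))}{f(p_k)}=1+a(p_k)\,\frac{\xi_{\mathrm d}(p_k)}{p_k}. \]
By Lemmas \ref{lem:first}(ii) and \ref{lem:slope}, a subsequence of $(f(p_k))$ is admissible with speed $1+\alpha\beta\geq\beta+1$. Starting from $(w_k)$, we obtain admissible sequences of arbitrarily large speed. This contradicts Lemma \ref{lem:bounded}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:char}]
Suppose that $f\in\B$. For small $c>0$, the map $g=cf\in M_f$ satisfies $S(g)\subset\mathbb D$ and $g(\overline{\mathbb D})\subset\mathbb D$. Both conditions persist for parameters near $0$ in the family \eqref{eq:family} based at $g$. By Lemma \ref{lem:criterion}, $g$ is stable.

Suppose that $f\notin\B$, and let $g\in M_f$. Then $g\notin\B$. Quasiconformal maps of $\Cx$ are quasisymmetric, and they distort $\log|z|$ by a bounded factor near infinity. So $g$ satisfies the hypothesis of the corollary too, with some constant $K'$.

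If $g$ had a multiply connected Fatou component, Theorem \ref{thm:mc} would give annuli tending to infinity, with moduli tending to infinity, on which $|g|>1$. Consider their central subannuli $\{r<|z|<K'r\}$. By Harnack's inequality, on these we would have $\log|g|\geq c\log M(r,g)$, with $c>0$ fixed. For large $r$ this exceeds $K'\log|z|$, contradicting the hypothesis. By Theorem \ref{thm:A}, $g$ is not stable.
\end{proof}

\section{A stable function with multiply connected wandering domains}\label{sec:example}
We use a product of the kind introduced by Baker \cite{Bak76}. A quasiconformal map changes $\log|z|$ by at most a bounded factor near infinity. We choose the zeros so that the critical orbits keep an ever larger margin from them on this scale.

\begin{proof}[Proof of Theorem \ref{thm:B}]
Let $N$ be a large integer, and put $D_n=2^{4^n}$, so that $D_n=D_{n-1}^4$. Set
\[ x_{N-1}=1,\qquad x_N=D_N,\qquad x_{n+1}=\frac{D_nx_n}{n}\quad(n\geq N). \]
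By induction, $x_n\geq D_{n-1}$ for $n\geq N$, and so $D_n\leq x_n^4$. With $r_n=e^{x_n}$, the product
\[ f(z)=z^{D_{N-1}}\prod_{n\geq N}\left(1-\frac z{r_n}\right)^{D_n-D_{n-1}} \]
therefore converges to a transcendental entire function.

\smallskip\noindent\emph{Growth.}
Let $n\geq N-1$, and suppose that $x=\log|z|$ lies in $[2x_n,x_{n+1}/2]$. Then $|x-x_j|\geq x_j/2$ for all $j\geq N$. So $\log|f(z)|$ differs from
\[ D_{N-1}x+\sum_{j=N}^n(D_j-D_{j-1})(x-x_j) \]
by at most $\sum_{j\geq N}2x_j^4e^{-x_j/2}$, which is less than $1$ when $N$ is large. Hence
\begin{equation}\label{eq:growth}
\tfrac13D_n\log|z|\leq\log|f(z)|\leq2D_n\log|z|\qquad\text{if }2x_n\leq\log|z|\leq x_{n+1}/2.
\end{equation}
It follows that $\log M(r)=O((\log r)^5)$, so $f$ has order zero. It also follows that $f$ has no finite asymptotic value.

\smallskip\noindent\emph{Singular values.}
We have
\[ \frac{f'(z)}{f(z)}=\frac{D_{N-1}}z+\sum_{n\geq N}\frac{D_n-D_{n-1}}{z-r_n}. \]
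This function has no zero off the positive real axis, and exactly one between any two consecutive poles. Thus $S(f)=\{0\}\cup\{v_n:n\geq N\}$, where $|v_n|$ is the maximum of $|f|$ between $r_n$ and the preceding zero. We claim that
\begin{equation}\label{eq:cv}
\tfrac16D_{n-1}x_n\leq\log|v_n|\leq D_{n-1}x_n.
\end{equation}
The lower bound is \eqref{eq:growth} at $z=e^{x_n/2}$. For the upper bound, note that on $[0,r_n]$ we have $|1-z/r_j|\leq r_n$ for $j<n$, and $|1-z/r_j|\leq1$ for $j\geq n$. In particular, $S(f)$ is unbounded.

\smallskip\noindent\emph{Perturbations.}
Let $g=\psi\circ f\circ\varphi^{-1}\in M_f$. There are $L\geq1$ and $R_0$ such that $\psi$ and $\varphi^{-1}$ change $\log|z|$ by a factor between $1/L$ and $L$ whenever $|z|\geq R_0$. Consider the annuli
\[ E_n=\bigl\{z:\ nx_n<\log|z|<D_n^{1/2}x_n\bigr\}. \]
Let $n$ be large in terms of $L$ and $R_0$, and let $z\in E_n$. Then \eqref{eq:growth} applies at $\varphi^{-1}(z)$, and gives
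\[ \frac{n^2}{3L^2}\,x_{n+1}\leq\log|g(z)|\leq2L^2nD_n^{1/2}\,x_{n+1}. \]
Since $D_{n+1}^{1/2}=D_n^2$, and $D_n^{1/2}=D_{n-1}^2$ in \eqref{eq:cv}, we conclude that for such $n$
\begin{equation}\label{eq:trap}
g(E_n)\subset E_{n+1}\qquad\text{and}\qquad\psi(v_n)\in E_n.
\end{equation}
So the annuli $E_n$ lie in $F(g)$ for large $n$, and they eventually surround any given point of $J(g)$. By Theorem \ref{thm:mc}, $g$ has a multiply connected wandering domain.

\smallskip\noindent\emph{Stability.}
Consider the parameters $\lambda=(\mu,c_1,\dots,c_4)$ with $\|\mu\|_\infty<1/3$ and $|c_j|<1$. For these we can take $L=4$ and an absolute constant $R_0$, independently of $N$. We may therefore fix $N$ so large that \eqref{eq:trap} holds for $g=f_\lambda$ and all $n\geq N$. Then $\psi_\lambda(v_n)\in F(f_\lambda)$ for every $n\geq N$.

Finally, $0$ is a superattracting fixed point of $f$. So a small disc about $0$ is mapped into itself by $f_\lambda$, and contains $\psi_\lambda(0)$, for all $\lambda$ near $0$. Hence $S(f_\lambda)\subset F(f_\lambda)$ for these $\lambda$, and $f$ is stable by Lemma \ref{lem:criterion}.
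\end{proof}

\end{document}
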